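\documentclass[a4paper, 12pt, oneside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{tabularx}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\dif}{\mathrm{d}}
\newcommand{\aff}{\mathrm{aff}}
\newcommand{\kil}{\mathrm{Kill}}
\newcommand{\gn}{g_\nabla}
\newcommand{\ver}{\mathrm{v}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\sym}{sym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
{\renewcommand\theinnercustomthm{#1}\innercustomthm}
{\endinnercustomthm}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[The commutation theorem of symmetric Cartan calculus]{A short proof of the commutation theorem\\ of symmetric Cartan calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
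Mou\v{c}ka and Rubio proved that the six identities of Cartan calculus hold for symmetric forms exactly when the vector field involved is affine and parallel, and that this happens exactly when its complete lift is a gradient Killing vector field for the Patterson-Walker metric. We give a short, self-contained proof in which neither curvature nor the classification of Killing vector fields appears. Each of the three conditions forces the vector field to be parallel, and then each says that its flow preserves the connection. We also shorten the proofs of that classification and of its bracket formulas.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A torsion-free connection $\nabla$ on a manifold $M$ gives symmetric forms a calculus modelled on that of Cartan. The symmetrized covariant derivative $\nabla^s$ takes the place of the exterior derivative. Together with the contraction $\iota$, it produces a symmetric Lie derivative $L^s$ and a symmetric bracket $[\,\,,\,]_s$. For $X,Y\in\mathfrak{X}(M)$, a literal translation of the classical identities would read
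\begin{equation}\label{eq:six}
\begin{aligned}
 [\iota_X,\iota_Y]&=0, &\quad [\nabla^s,\nabla^s]&=0, &\quad [\iota_X,\nabla^s]&=L^s_X,\\
 [L^s_X,\iota_Y]&=\iota_{[X,Y]_s}, &\quad [L^s_X,L^s_Y]&=L^s_{[X,Y]_s}, &\quad [\nabla^s,L^s_X]&=0.
\end{aligned}
\end{equation}

The bracket is due to Crouch \cite{Cro}, and the operators were studied in \cite{HBP,Bal}. The first four relations are always true, but the last two can fail. Mou\v{c}ka and Rubio \cite[Sec.~4.4 and 5.5]{MR} determined when they hold, both in terms of $\nabla$ and in terms of the Patterson-Walker metric $\gn$ on $T^*M$ \cite{PW}. The purpose of this note is to give a simpler proof of their result.

\begin{customthm}{\ref{thm:main}}
For a torsion-free connection $\nabla$ on $M$ and $X,Y\in\mathfrak{X}(M)$, the following are equivalent:
\begin{enumerate}
 \item the six relations \eqref{eq:six} hold;
 \item $X$ is affine and parallel;
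 \item the complete lift $X^c$ is a gradient Killing vector field for $\gn$.
\end{enumerate}
\end{customthm}

The only earlier proof we know is the one in \cite{MR}. It computes $[L^s_X,L^s_Y]$ and $[\nabla^s,L^s_X]$ for arbitrary vector fields, in terms of the curvature and of a second-order symmetric curvature operator, and then analyses the outcome with the Bianchi identity. To reach condition (3), it finds the Levi-Civita connection of $\gn$ and all of its Killing vector fields.

All of this can be avoided. The fifth relation follows from the sixth by the Jacobi identity. Each of the three conditions forces $\nabla X=0$, and then \emph{$L^s_X$ is the ordinary Lie derivative}. The conditions now say that the flow of $X$ preserves $\nabla^s$, $\nabla$ and $\gn$, respectively. They are equivalent because these three objects determine one another naturally.

The classification of Killing vector fields is therefore no longer needed for Theorem~\ref{thm:main}. It is a main result of \cite{MR} in its own right, so we give it a short proof too. The notation is explained in Section~\ref{sec:lifts}.

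\begin{customthm}{\ref{thm:Killing}}
The space of Killing vector fields for $\gn$ is $\mathfrak{k}_{-1}\oplus\mathfrak{k}_0\oplus\mathfrak{k}_1$, where
\begin{gather*}
 \mathfrak{k}_{-1}=\{\alpha^\ver\mid\alpha\in\kil^1(M,\nabla)\},\qquad
 \mathfrak{k}_0=\{X^c\mid X\in\aff(M,\nabla)\},\\
 \mathfrak{k}_1=\{\pi^h\mid \pi\in\mathfrak{X}^2(M),\ \nabla\pi=0,\ R^\pi_\nabla=0\}.
\end{gather*}
\end{customthm}

This decomposition was found by Hammerl, Sagerschnig, \v{S}ilhan, Taghavi-Chabert and \v{Z}\'adn\'ik \cite[Prop.~6.8]{HSSTZ}, who use spinor calculus and conformal Killing fields. It was reproved in \cite[Sec.~5.4]{MR}, where the brackets were also computed. We recover those brackets from homogeneity and naturality in Theorem~\ref{thm:Lie}.

The statements above are not ours, and the tools are known; our contribution is the shorter route. The description of $\nabla^s$ as the geodesic spray is in \cite[Sec.~2.3]{MR}, and brackets of the spray with vertical lifts are standard in control theory \cite{BL}. Our use of the Jacobi identity is the usual one for derived brackets \cite{KS}. The characterizations of affine vector fields in Lemma~\ref{lem:affine} are known, see \cite[Sec.~3]{DM}, \cite{HSSTZ} and \cite[Sec.~4.3]{MR}. The facts that the sixth relation and the gradient condition each force $\nabla X=0$ also occur in the proofs of \cite{MR}. For Theorem~\ref{thm:Killing}, we integrate along the fibres as in \cite{MR} and use the Euler homothety as in \cite{HSSTZ}. We assume none of the results of these works.

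Sections~\ref{sec:calculus} and~\ref{sec:main} contain the whole proof of Theorem~\ref{thm:main}. Section~\ref{sec:Killing} treats the Killing vector fields, and Appendix~\ref{app:table} compares the old and new arguments step by step.

\vspace{.4cm}

\textbf{Notation and conventions.} Everything is smooth, and repeated indices are summed. The connection $\nabla$ is torsion-free, so $\Gamma^k_{ij}=\Gamma^k_{ji}$. Its curvature is $R(Y,Z)=[\nabla_Y,\nabla_Z]-\nabla_{[Y,Z]}$. A chart $(x^i)$ on $M$ induces natural coordinates $(x^i,v^i)$ on $TM$ and $(x^i,p_i)$ on $T^*M$. We write $\partial_i=\partial_{x^i}$ and $\nabla_jX^k=\partial_jX^k+\Gamma^k_{ij}X^i$, and we do not distinguish functions on $M$ from their pullbacks. For $1$-forms, $\alpha\odot\beta=\alpha\otimes\beta+\beta\otimes\alpha$. The local flow of $X$ is $\Psi_t$.

\section{Symmetric Cartan calculus on the tangent bundle}\label{sec:calculus}

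\subsection{The operators as vector fields}

The \textbf{contraction} and the \textbf{symmetric derivative} of a symmetric $r$-form $\varphi$ are
\[
 \iota_X\varphi\coloneqq\varphi(X,\dots),\qquad \nabla^s\varphi\coloneqq(r+1)\sym(\nabla\varphi),
\]
where $\sym$ is the average over permutations and $\iota_X$ vanishes on functions. The \textbf{symmetric Lie derivative} and the \textbf{symmetric bracket} are
\[
 L^s_X\coloneqq[\iota_X,\nabla^s],\qquad [X,Y]_s\coloneqq\nabla_XY+\nabla_YX.
\]
All commutators are ungraded.

By polarization, we may identify $\varphi$ with the function $v\mapsto\frac{1}{r!}\varphi(v,\dots,v)$ on $TM$. Then $\iota_X$ differentiates along the fibres in the direction $X$, the form $\nabla^s\varphi$ becomes $v\mapsto\frac{1}{r!}(\nabla_v\varphi)(v,\dots,v)$, and the ordinary Lie derivative $L_X$ differentiates along the flow $T\Psi_t$. So these operators are vector fields on $TM$:
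\begin{equation}\label{eq:fields}
 \iota_X=X^k\partial_{v^k},\quad\;
 \nabla^s=v^k\partial_k-\Gamma^k_{ij}v^iv^j\partial_{v^k},\quad\;
 L_X=X^k\partial_k+v^j(\partial_jX^k)\partial_{v^k}.
\end{equation}
A vector field on $TM$ is determined by its action on forms of degrees $0$ and $1$. We may therefore read \eqref{eq:six} as identities between Lie brackets of vector fields. The bracket of the first two fields in \eqref{eq:fields} is
\begin{equation}\label{eq:Ls}
 L^s_X=X^k\partial_k-v^j(\partial_jX^k+2\Gamma^k_{ij}X^i)\partial_{v^k}
 =L_X-2v^j(\nabla_jX^k)\partial_{v^k}.
\end{equation}

\subsection{Reduction to the sixth relation}

\begin{lemma}\label{lem:Jacobi}
The six relations \eqref{eq:six} hold if and only if $[\nabla^s,L^s_X]=0$.
\end{lemma}

\begin{proof}
The first three relations are immediate. The fourth also holds always, since \eqref{eq:Ls} gives
\[
 [L^s_X,\iota_Y]=(X^j\partial_jY^k+Y^j\partial_jX^k+2\Gamma^k_{ij}X^iY^j)\partial_{v^k}=\iota_{[X,Y]_s}.
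\]
By the Jacobi identity,
\[
 [L^s_X,L^s_Y]=[[L^s_X,\iota_Y],\nabla^s]+[\iota_Y,[L^s_X,\nabla^s]]
 =L^s_{[X,Y]_s}-[\iota_Y,[\nabla^s,L^s_X]],
\]
so the sixth relation implies the fifth.
\end{proof}

\section{The Patterson-Walker metric and the commutation relations}\label{sec:main}

\subsection{The metric and the complete lift}

The connection splits a vector tangent to $T^*M$ into a horizontal part in $TM$ and a vertical part in $T^*M$. Their components are given by the $1$-forms $\dif x^i$ and $\theta_i\coloneqq\dif p_i-p_k\Gamma^k_{ij}\dif x^j$. Pairing the two parts defines the \textbf{Patterson-Walker metric}, so in every natural chart
\begin{equation}\label{eq:metric}
 \gn=\theta_i\odot\dif x^i=\dif p_i\odot\dif x^i-p_k\Gamma^k_{ij}\,\dif x^i\odot\dif x^j.
\end{equation}
A vector field $Q$ on $T^*M$ is \textbf{Killing} if $L_Q\gn=0$, and is a \textbf{gradient} if $\gn(Q,\cdot)$ is exact.

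A diffeomorphism $\phi$ between open subsets of $M$ lifts to covectors by $p\mapsto p\circ(T\phi)^{-1}$. The cotangent lifts of the maps $\Psi_t$ form the local flow of the \textbf{complete lift}
\begin{equation}\label{eq:complete}
 X^c=X^k\partial_k-p_k(\partial_jX^k)\partial_{p_j}.
\end{equation}

\subsection{Affine and parallel vector fields}

The vector field $X$ is \textbf{affine} if $\Psi_t^*\nabla=\nabla$ wherever $\Psi_t$ is defined, and \textbf{parallel} if $\nabla X=0$. As in \cite{MR}, $\aff(M,\nabla)$ denotes the space of affine vector fields and $\aff_0(M,\nabla)$ the subspace of those that are also parallel.

\begin{lemma}\label{lem:affine}
For $X\in\mathfrak{X}(M)$,
\[
 [\nabla^s,L_X]=0\quad\Longleftrightarrow\quad X\text{ is affine}\quad\Longleftrightarrow\quad X^c\text{ is Killing}.
\]
\end{lemma}

\begin{proof}
Let $\phi$ be a diffeomorphism between open subsets of $M$. Take a chart $x$ in its target and the chart $x\circ\phi$ in its source. In these charts the tangent and cotangent lifts of $\phi$ are the identity, and $\phi^*\nabla$ has the same Christoffel symbols in the source as $\nabla$ has in the target. By \eqref{eq:fields} and \eqref{eq:metric}, the lifts pull $\nabla^s$ back to $(\phi^*\nabla)^s$ and $\gn$ back to $g_{\phi^*\nabla}$.

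The Christoffel symbols are symmetric, so they can be read off from either $\nabla^s$ or $\gn$. Hence $\phi$ preserves $\nabla$ if and only if its tangent lift preserves $\nabla^s$, and if and only if its cotangent lift preserves $\gn$. Now take $\phi=\Psi_t$, whose lifts are the flows of $L_X$ and $X^c$.
\end{proof}

\begin{lemma}\label{lem:gradient}
The complete lift $X^c$ is a gradient if and only if $X$ is parallel.
\end{lemma}

\begin{proof}
By \eqref{eq:metric} and \eqref{eq:complete},
\[
 \gn(X^c,\cdot)=X^k\dif p_k-p_k(\partial_jX^k+2\Gamma^k_{ij}X^i)\dif x^j
 =\dif(p_kX^k)-2p_k(\nabla_jX^k)\dif x^j.
\]
If $\nabla X=0$, this is the differential of the global function $p\mapsto p(X)$. Conversely, the coefficient of $\dif p_k\wedge\dif x^j$ in its exterior derivative is $-2\nabla_jX^k$, so it can only be exact if $\nabla X=0$.
\end{proof}

\subsection{The commutation theorem}

\begin{theorem}[\cite{MR}]\label{thm:main}
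For a torsion-free connection $\nabla$ on $M$ and $X,Y\in\mathfrak{X}(M)$, the following are equivalent:
\begin{enumerate}
 \item the six relations \eqref{eq:six} hold;
 \item $X$ is affine and parallel, that is, $X\in\aff_0(M,\nabla)$;
 \item the complete lift $X^c$ is a gradient Killing vector field for $\gn$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:Jacobi}, (1) means that $[\nabla^s,L^s_X]=0$. From \eqref{eq:fields} and \eqref{eq:Ls},
\[
 [\nabla^s,L^s_X]\,x^k=\nabla^s(X^k)-L^s_X(v^k)=2v^j\nabla_jX^k,
\]
so (1) implies $\nabla X=0$. So does (2), by definition, and so does (3), by Lemma~\ref{lem:gradient}. We may thus assume $\nabla X=0$. Then $L^s_X=L_X$ by \eqref{eq:Ls}, and $X^c$ is a gradient by Lemma~\ref{lem:gradient}. Conditions (1), (2) and (3) are now the three conditions of Lemma~\ref{lem:affine}.
\end{proof}

\begin{remark}
A parallel vector field need not be affine. On $\R^2$, let $\Gamma^1_{22}=x^1$ and let all other symbols vanish. Then $\partial_1$ is parallel, but its flow changes $\Gamma^1_{22}$.
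\end{remark}

\section{The Lie algebra of Killing vector fields}\label{sec:Killing}

\subsection{Lifts and their degrees}\label{sec:lifts}

We write a vector field on $T^*M$ as $Q=(a,b)$, where $a^i=\dif x^i(Q)$ and $b_i=\theta_i(Q)$. At $p\in T^*_mM$, the vector $a\in T_mM$ and the covector $b\in T^*_mM$ do not depend on the chart. For a $1$-form $\alpha$, a vector field $X$ and a bivector field $\pi\in\mathfrak{X}^2(M)$, we have
\begin{equation}\label{eq:lifts}
 \alpha^\ver\coloneqq(0,\alpha),\qquad X^c=(X,-p\circ\nabla X),\qquad \pi^h\coloneqq(\pi(p),0),
\end{equation}
where $\pi(p)=p_i\pi^{ij}\partial_j$. The outer formulas define the \textbf{vertical lift} of $\alpha$ and the \textbf{horizontal lift} of $\pi$, with the sign of the coordinate expression in \cite[App.~B.4]{MR}. The middle one restates \eqref{eq:complete}.

We denote by $\kil^1(M,\nabla)$ the space of $1$-forms with $\nabla^s\alpha=0$, and set
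\[
 R^\pi_\nabla(Y,Z)\coloneqq\sym\big(R(Y,\pi(\,\cdot\,))Z+R(Z,\pi(\,\cdot\,))Y\big).
\]
By polarization, $R^\pi_\nabla=0$ means that $p(R(u,\pi(p))u)=0$ for every vector $u$ and covector $p$ at the same point.

Let $E=p_i\partial_{p_i}$ be the Euler vector field. We say that $Q$ has \textbf{degree} $k$ if $[E,Q]=kQ$. From $L_E\dif x^i=0$ and $L_E\theta_i=\theta_i$ we get
\[
 L_E\gn=\gn,\qquad [E,(a,b)]=(Ea,Eb-b).
\]
In particular, the lifts \eqref{eq:lifts} have degrees $-1$, $0$ and $1$.

\subsection{The Killing equation}

Since $\nabla$ is torsion-free, each $m\in M$ has a chart with $\Gamma^k_{ij}(m)=0$. One such chart serves for the whole fibre $T^*_mM$.

\begin{lemma}\label{lem:Killing-eq}
In such a chart, let $w=u^i\partial_i+\eta_i\partial_{p_i}$ be tangent to $T^*M$ at $p\in T^*_mM$. For every vector field $Q=(a,b)$,
\begin{equation}\label{eq:Killing}
 \tfrac12(L_Q\gn)(w,w)=\eta_i\,w(a^i)+u^i\,w(b_i)+p(R(u,a)u).
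\end{equation}
\end{lemma}

\begin{proof}
Cartan's formula gives $L_Q\gn=\theta_i\odot\dif a^i+(\dif b_i+\dif\theta_i(Q,\cdot))\odot\dif x^i$. At points of $T^*_mM$ we have $\theta_i=\dif p_i$ and $\dif\theta_i=-p_k(\partial_l\Gamma^k_{ij})\,\dif x^l\wedge\dif x^j$. Hence $\theta_i(w)=\eta_i$ and
\[
 \dif\theta_i(Q,w)=p_k(\partial_l\Gamma^k_{ij})(u^la^j-a^lu^j)=p(R(u,a)\partial_i).\qedhere
\]
\end{proof}

\begin{theorem}[\cite{HSSTZ,MR}]\label{thm:Killing}
The space of Killing vector fields for $\gn$ is $\mathfrak{k}_{-1}\oplus\mathfrak{k}_0\oplus\mathfrak{k}_1$, where
\begin{gather*}
 \mathfrak{k}_{-1}=\{\alpha^\ver\mid\alpha\in\kil^1(M,\nabla)\},\qquad
 \mathfrak{k}_0=\{X^c\mid X\in\aff(M,\nabla)\},\\
 \mathfrak{k}_1=\{\pi^h\mid \pi\in\mathfrak{X}^2(M),\ \nabla\pi=0,\ R^\pi_\nabla=0\}.
\end{gather*}
\end{theorem}

\begin{proof}
For $\alpha^\ver$ and $\pi^h$, the right-hand side of \eqref{eq:Killing} is, respectively,
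\[
 (\nabla_u\alpha)(u)\qquad\text{and}\qquad(\nabla_u\pi)(p,\eta)+p(R(u,\pi(p))u).
\]
Together with Lemma~\ref{lem:affine}, this shows that $\mathfrak{k}_{-1}$, $\mathfrak{k}_0$ and $\mathfrak{k}_1$ consist exactly of those lifts \eqref{eq:lifts} that are Killing. Their sum is direct because their degrees differ.

Now let $Q=(a,b)$ be Killing. The parts of \eqref{eq:Killing} that are quadratic and linear in $\eta$ give, on $T^*_mM$,
\begin{equation}\label{eq:fibre}
 \partial_{p_j}a^i=-\partial_{p_i}a^j,\qquad \partial_{p_j}b_i=-\partial_ia^j.
\end{equation}
The array $\partial_{p_k}\partial_{p_j}a^i$ is skew in $i,j$ and symmetric in $j,k$. A cyclic permutation of the indices changes its sign and has order three, so the array vanishes. Thus $a=X+\pi(p)$ on every fibre, with $\pi$ skew. Here $X$ and $\pi$ are smooth tensor fields on $M$, being the value and the fibre derivative of $a$ along the zero section.

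Partial and covariant derivatives agree at $m$, so the second equation in \eqref{eq:fibre} reads
\[
 \partial_{p_j}b_i=-\nabla_iX^j-p_k\nabla_i\pi^{kj}.
\]
Then $\partial_{p_k}\partial_{p_j}b_i=-\nabla_i\pi^{kj}$ is both symmetric and skew in $j,k$, and so it vanishes. Therefore $b=\alpha-p\circ\nabla X$, where the $1$-form $\alpha$ is the value of $b$ along the zero section. By \eqref{eq:lifts},
\[
 Q=\alpha^\ver+X^c+\pi^h.
\]

Finally, a vector field $P$ of degree $k$ satisfies $L_EL_P\gn=(k+1)L_P\gn$. The Lie derivatives of $\gn$ along the three summands thus lie in different eigenspaces of $L_E$. They add up to zero, so each summand is Killing.
\end{proof}

\subsection{The brackets}

\begin{theorem}[\cite{MR}]\label{thm:Lie}
The decomposition $\mathfrak{k}_{-1}\oplus\mathfrak{k}_0\oplus\mathfrak{k}_1$ is a Lie algebra grading. For $\alpha^\ver,\beta^\ver\in\mathfrak{k}_{-1}$, $X^c,Y^c\in\mathfrak{k}_0$ and $\pi^h,\rho^h\in\mathfrak{k}_1$,
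\begin{align*}
 [\alpha^\ver,\beta^\ver]&=0, & [\pi^h,\rho^h]&=0, & [\alpha^\ver,\pi^h]&=\pi(\alpha)^c,\\
 [X^c,\alpha^\ver]&=(L_X\alpha)^\ver, & [X^c,Y^c]&=[X,Y]^c, & [X^c,\pi^h]&=(L_X\pi)^h.
\end{align*}
\end{theorem}

\begin{proof}
The bracket of two Killing vector fields is Killing, and degrees add by the Jacobi identity. By Theorem~\ref{thm:Killing}, the Killing vector fields of degree $k$ form $\mathfrak{k}_k$ if $k\in\{-1,0,1\}$, and vanish otherwise. This proves the grading and the first two formulas. It also shows that $[\alpha^\ver,\pi^h]=Z^c$ for some $Z$. Applying both sides to $x^j$ gives $Z^j=\alpha^\ver(p_i\pi^{ij})=\alpha_i\pi^{ij}$, that is, $Z=\pi(\alpha)$.

For the second row, use the charts $x$ and $x\circ\Psi_t$, as in the proof of Lemma~\ref{lem:affine}. In them the cotangent lift of $\Psi_t$ is the identity, and $\nabla$ has the same symbols in both because $X$ is affine. So the flow of $X^c$ pulls the lifts of $\alpha$, $Y$ and $\pi$ back to the lifts of $\Psi_t^*\alpha$, $\Psi_t^*Y$ and $\Psi_t^*\pi$. Differentiating at $t=0$ gives the three formulas.
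\end{proof}

\appendix

\section{Comparison with the original proof}\label{app:table}

The first four rows below make up Theorem~\ref{thm:main}. The formulas of \cite[Sec.~3]{MR} for $[L^s_X,L^s_Y]$ and $[\nabla^s,L^s_X]$ carry more information than the theorem needs, and we do not rederive them.

\begin{center}
\small
\renewcommand{\arraystretch}{1.35}
\begin{tabularx}{\linewidth}{|>{\raggedright\arraybackslash}p{2.5cm}||>{\raggedright\arraybackslash}X|>{\raggedright\arraybackslash}X|}
\hline
\textbf{Step} & \textbf{In \cite{MR}} & \textbf{Here}\\
\hline\hline
fifth relation & curvature formula for $[L^s_X,L^s_Y]$; Bianchi identity & Jacobi identity\\
\hline
sixth relation & curvature formula for $[\nabla^s,L^s_X]$; curvature criterion for affine vector fields & $L^s_X=L_X$ for parallel $X$; naturality\\
\hline
$X^c$ Killing & classification of all Killing vector fields & the same naturality argument\\
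\hline
$X^c$ gradient & solving for the potential & one exterior derivative\\
\hline\hline
classification & brackets of lifts; Levi-Civita connection of $\gn$; three systems of equations & Cartan's formula on one fibre; the two systems \eqref{eq:fibre}; degrees\\
\hline
brackets & calculation on vertical lifts of vector fields & degrees; naturality\\
\hline
\end{tabularx}
\end{center}

\end{document}
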